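# A Deterministic (4/9 − ε)-Approximation with Linear Queries for Non-monotone Submodular Maximization under a Knapsack Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the maximization of a non-negative, possibly non-monotone submodular function under a knapsack constraint (SMK). The best ratio known with linearly many value queries is $1/4-\varepsilon$, with or without randomization, and Liu and Zhang asked whether it can be exceeded. We give a deterministic $(4/9-\varepsilon)$-approximation with $O_\varepsilon(n)$ queries. This also improves the best deterministic ratio known with polynomially many queries, $1/e-\varepsilon$. The output has value at least $(4/9-\varepsilon)(f(O)+f(\varnothing))$, where $O$ is an optimal solution. For a guarantee of this form, no algorithm with subexponentially many queries can improve the constant $4/9$. Our algorithm repeats a double greedy pass guided by a learned prediction of $O$, after two reductions that make a constant number of passes sufficient. The same method gives a $(1/2-\varepsilon,2)$-bicriteria approximation with $O_\varepsilon(n)$ queries, reducing the budget violation from $O(1/\varepsilon)$ to $2$.

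**Keywords** Submodular maximization, knapsack constraint, linear query complexity, deterministic algorithms, bicriteria optimization

## 1 Introduction

Coverage, cut and diversity objectives are all submodular, and in applications they are often optimized under a budget. In *submodular maximization under a knapsack constraint (SMK)*, the input is a ground set $V$ of size $n$, a value oracle for a non-negative submodular function $f$, positive costs $c$, and a budget $B$. The task is to maximize $f(S)$ over the sets with $c(S)\le B$.

For monotone $f$, the optimal ratio is $1-1/e$ [24]. Ene and Nguyen [11] came within $\varepsilon$ of it using $(1/\varepsilon)^{O(1/\varepsilon^4)}n\log^2 n$ queries, and Li et al. [18] obtained $1/2-\varepsilon$ with linearly many queries.

For non-monotone $f$, the randomized ratio $0.401$ of Buchbinder and Feldman [5] was recently surpassed. Aggarwal and Lu [2] obtained $4/9-\varepsilon$ for DR-submodular functions over down-closed convex sets. Aggarwal and Du [1] raised this to $2\sqrt3-3-\varepsilon\approx0.464$, which carries over to SMK through sampling and rounding. Exceeding $8/17\approx0.471$ takes exponentially many queries [14], and [2] gives a slightly stronger bound. Deterministic algorithms lag behind. To our knowledge, their best ratio for SMK is $1/e-\varepsilon$, with $O_\varepsilon(n^{1/\varepsilon^2})$ queries [9].

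With linear query complexity, the known ratios are lower still. Pham et al. [22] gave a randomized $(1/4-\varepsilon)$-approximation and a deterministic $(1/6-\varepsilon)$-approximation. The deterministic ratio was raised to $1/5-\varepsilon$ by Pham [21] and to $1/4-\varepsilon$ by Liu and Zhang [19], who left the following problem open.

> *Is a ratio above $1/4$ attainable for non-monotone SMK with linearly many queries?*

### 1.1 Our Contributions

We show that it is, and that randomization is not needed. Table 1 compares our result with earlier ones. Throughout, $O$ denotes an optimal solution.

**Table 1.** Algorithms for non-monotone SMK.

| Algorithm | Type | Ratio | Queries |
|---|---|---|---|
| Han et al. [17] | Rand. | $1/4-\varepsilon$ | $O(n\log(n/\varepsilon)/\varepsilon)$ |
| Pham et al. [22] | Rand. | $1/4-\varepsilon$ | $O(n\log(1/\varepsilon)/\varepsilon)$ |
| Buchbinder and Feldman [5] | Rand. | $0.401$ | polynomial |
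| Aggarwal and Du [1] | Rand. | $2\sqrt3-3-\varepsilon$ | polynomial |
| Sun et al. [23] | Det. | $1/4$ | $O(n^4)$ |
| Chen et al. [9] | Det. | $1/e-\varepsilon$ | $O_\varepsilon(n^{1/\varepsilon^2})$ |
| Liu and Zhang [19] | Det. | $1/4-\varepsilon$ | $O(n\log^2(1/\varepsilon)/\varepsilon^2)$ |
| **This paper** | Det. | $4/9-\varepsilon$ | $O_\varepsilon(n)$ |

**Theorem 1.** *For every $\varepsilon\in(0,1/4]$, there is a deterministic algorithm for SMK that makes $(1/\varepsilon)^{O(1/\varepsilon^8)}\,n$ queries and returns a feasible set $S$ with*
$$f(S)\ge(4/9-\varepsilon)\,\bigl(f(O)+f(\varnothing)\bigr).$$
*There is an absolute constant $c_0>0$ such that $O(n/\varepsilon^{14})$ queries suffice when all costs are at most $c_0\varepsilon^7B$.*

For unit costs, this also improves the deterministic ratio $0.401$ that follows from the matroid algorithm of [10].

An $(\alpha,\beta)$-bicriteria approximation returns a set of value at least $\alpha f(O)$ and cost at most $\beta B$. Feldman and Kuhnle [13] obtained $(1/2-\varepsilon,O(1/\varepsilon))$, and Liu and Zhang [19] did so with linearly many queries. We make the violation independent of $\varepsilon$. The ratio $1/2$ is optimal for any violation, since it is optimal without a constraint [12].

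**Theorem 2.** *There is a deterministic $(1/2-\varepsilon,2)$-bicriteria approximation for SMK with the query bounds of Theorem 1.*

The guarantee of Theorem 1 is tight in the form stated.

**Theorem 3.** *Fix $\varepsilon>0$. Any randomized algorithm for SMK that guarantees $\mathbb E f(S)\ge(4/9+\varepsilon)(f(O)+f(\varnothing))$ makes $2^{\Omega(n)}$ queries.*

Theorem 3 does not settle the optimal ratio against $f(O)$ alone. For that benchmark we fall short of the ratio $2\sqrt3-3$ available with randomization and polynomially many queries. Our dependence on $\varepsilon$ is also much worse than that of [19].

Our core routine is a variant of double greedy [8] guided by a fractional prediction $\theta$ of the optimum. A single pass achieves the ratio $4/9$ up to an error that is linear in $\mathbf 1_O-\theta$, and online gradient ascent [25] makes this error small. Neither the constant $4/9$ nor this use of online linear optimization is new. Both appear in the continuous setting in [1, 2], and Lemma 7 should be read as a discrete counterpart of that work.

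Our contribution is to remove all sampling and rounding, and to make a constant number of passes suffice. The pass accepts or rejects each element by comparing a score with a price, which is controlled by a virtual queue in the style of [20]. We then reduce general instances to instances with bounded marginals. The reductions combine repeated disjoint greedy solutions [3, 13, 16], threshold greedy [4], a greedy partition [6, 15], and the choice of a cheapest element with a guessed marginal value [11]. The term $f(\varnothing)$ in the guarantee is what lets them compose without loss in the ratio.

### 1.2 Paper Organization

Section 2 fixes notation and collects three tools. Section 3 treats functions with bounded marginals. Section 4 extends the result to all instances with small costs. Section 5 handles general costs and proves Theorems 1–3. Section 6 lists open problems.

## 2 Preliminaries

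We write $S+e$ for $S\cup\{e\}$, $S-e$ for $S\setminus\{e\}$, and $g(T\mid S)$ for $g(S\cup T)-g(S)$. A function $g$ is *submodular* if $g(e\mid S)\ge g(e\mid T)$ whenever $S\subseteq T$ and $e\notin T$. The oracle may be queried on any set. Elements of cost greater than $B$ are discarded.

**Lemma 4** ([22]; see also [19]). *A deterministic algorithm with $O(n)$ queries computes a value $\Gamma$ with $\Gamma\le f(O)\le19\Gamma$.*

The lemma does not require $f(\varnothing)=0$. Resetting $f(\varnothing)$ to $0$ preserves submodularity, and one can then take the larger of the resulting estimate and the original $f(\varnothing)$.

In the next two observations, $g$ is non-negative and submodular on a ground set $U$.

**Observation 5.** *Suppose that all costs are at most $\beta$, and that $g\le M$ on the sets of cost at most $\beta$. If $K$ is a positive integer and $c(T)\le K\beta$, then $g(T)\le(2K-1)M$.*

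*Proof.* Start from the partition of $T$ into singletons, and merge two parts whenever their total cost is at most $\beta$. In the end any two parts together cost more than $\beta$, so there are at most $2K-1$ parts. A non-negative submodular function is subadditive. ∎

The second observation is a standard consequence of non-negativity (cf. [7, 12]).

**Observation 6.** *Let $D_1,D_2,\dots$ be pairwise disjoint, let $T\subseteq U$, and let $\gamma>0$. At most $g(T)/\gamma$ indices $j$ satisfy $g(T\cup D_j)<g(T)-\gamma$. Likewise, at most $g(T)/\gamma$ indices satisfy $g(T\setminus D_j)<g(T)-\gamma$.*

*Proof.* Let $J$ be the set of indices of the first kind. Then
$$-|J|\gamma\ge\sum_{j\in J}g(D_j\mid T)\ge g\Bigl(\bigcup_{j\in J}D_j\Bigm| T\Bigr)\ge-g(T).$$
For the second claim, apply the first to the function $S\mapsto g(U\setminus S)$ and the set $U\setminus T$. ∎

We prove Theorems 1 and 2 together. Fix the permitted budget violation $\kappa\in\{1,2\}$ and define $\rho$ by
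$$\frac1\rho=1+\frac1\kappa+\frac\kappa4 .$$
Thus $\rho=4/9$ for $\kappa=1$, and $\rho=1/2$ for $\kappa=2$. Until the proof of these theorems, $1/\varepsilon$ is an integer that is at least $20$, and
$$\delta=\varepsilon^7/1500 .$$

## 3 The Algorithm for Bounded Marginals

In this section, $g$ is a non-negative submodular function on $U$, and $\beta\ge0$ is a budget. We are given positive weights $w_e$ and positive numbers $W,\gamma,\sigma$ such that
$$|g(e\mid S)|\le w_e\quad(S\subseteq U-e),\qquad \sum_{e\in U}w_e\le W,\qquad \gamma\le W,\qquad\sum_{e\in U}c(e)^2\le\sigma^2. \tag{1}$$

Algorithm 1 maintains a prediction $\theta$ in the polytope
$$\mathcal P=\Bigl\{\theta\in[0,1]^U:\sum_e\theta_ec(e)\le\beta\Bigr\}.$$
Each pass starts with the elements about which $\theta$ is most certain. The queue $Z$ measures how far the pass has overspent relative to $\theta$, and $\eta Z$ is the current price per unit of cost. After the pass, $\theta$ takes a gradient step. We write $\Pi$ for the projection onto $\mathcal P$ in the norm $\|x\|^2=\sum_ew_ex_e^2$. Computing $\Pi$ takes no queries.

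**Algorithm 1: Guided Double Greedy**

1. Set $\theta\leftarrow0$, $\eta\leftarrow2\gamma/\sigma^2$ and $\zeta\leftarrow\gamma/W$.
2. Perform $I=\lceil(W/\gamma)^2\rceil$ passes, each as follows.
   - Set $X\leftarrow\varnothing$, $Y\leftarrow U$ and $Z\leftarrow0$.
   - For each $e\in U$, in nondecreasing order of $\theta_e(1-\theta_e)$:
     - Let $a_e=g(e\mid X)$, $b_e=g(Y-e)-g(Y)$ and $u_e=a_e-\kappa(1-\theta_e)b_e$.
     - If $u_e\ge\eta Zc(e)$, *accept*: set $X\leftarrow X+e$, $h_e=-b_e$ and $\xi_e=(1/\kappa-\theta_e)c(e)$.
     - Otherwise *reject*: set $Y\leftarrow Y-e$, $h_e=a_e$ and $\xi_e=-\theta_ec(e)$.
     - Set $Z\leftarrow\max\{0,Z+\xi_e\}$.
   - Record $X$, and set $\theta\leftarrow\Pi\bigl(\theta+\zeta\,(h_e/w_e)_{e\in U}\bigr)$.
3. Return a recorded set of maximum value.

### 3.1 The Analysis

Consider one pass, with prediction $\theta$. Let $e_1,\dots,e_m$ be its order, and let $X_i,Y_i,Z_i$ be the state after $i$ elements. The pass records $S=X_m=Y_m$. Define
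$$\Delta=\sum_{e\notin S}\theta_eu_e-\frac1\kappa\sum_{e\in S}u_e .$$
Lemma 7 compares $S$ with an arbitrary set, up to two error terms. Lemmas 8 and 9 bound these terms.

**Lemma 7.** *For every $R\subseteq U$,*
$$g(R)+\frac{g(\varnothing)}{\kappa}\le\frac{g(S)}{\rho}+\Delta+\langle h,\mathbf 1_R-\theta\rangle .$$

*Proof.* Let $R_i=(R\cup X_i)\cap Y_i$, so that $R_0=R$, $R_m=S$ and $X_i\subseteq R_i\subseteq Y_i$. Fix $e=e_i$. Let $o_e$ be the indicator of $e\in R$, and let $\ell_i=\theta_e(1-\theta_e)$.

Suppose that $e$ is rejected. If $e\notin R$, then $R_i=R_{i-1}$. If $e\in R$, then $g(R_{i-1})-g(R_i)=g(e\mid R_i)\le a_e$ by submodularity. In both cases,
$$g(R_{i-1})-g(R_i)\le o_ea_e=(o_e-\theta_e)h_e+\kappa\ell_ib_e+\theta_eu_e .$$

Suppose that $e$ is accepted. If $e\in R$, then $R_i=R_{i-1}$. If $e\notin R$, then $R_{i-1}\subseteq Y_{i-1}-e$, so $g(R_{i-1})-g(R_i)=-g(e\mid R_{i-1})\le b_e$. In both cases,
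$$g(R_{i-1})-g(R_i)\le(1-o_e)b_e=(o_e-\theta_e)h_e+\frac{a_e}{\kappa}-\frac{u_e}{\kappa}.$$

The values $a_e$ of the accepted elements add up to $g(S)-g(\varnothing)$. The difference $g(Y_i)-g(Y_{i-1})$ equals $b_{e_i}$ after a rejection and $0$ after an acceptance. Summing over $i$ therefore gives
$$g(R)-g(S)\le\langle h,\mathbf 1_R-\theta\rangle+\Delta+\frac{g(S)-g(\varnothing)}{\kappa}+\kappa\sum_{i=1}^m\ell_i\bigl(g(Y_i)-g(Y_{i-1})\bigr).$$
The order of the pass ensures that $0\le\ell_1\le\dots\le\ell_m\le1/4$. Since $g\ge0$, the last sum equals
$$\ell_mg(S)-\ell_1g(U)-\sum_{i<m}(\ell_{i+1}-\ell_i)\,g(Y_i)\le\frac{g(S)}4 .$$
The lemma follows from the definition of $\rho$. ∎

**Lemma 8.** *In every pass, $\Delta\le\gamma$ and $c(S)\le\kappa\bigl(\beta+2\sigma\sqrt{W/\gamma}\bigr)$.*

*Proof.* Let $e=e_i$. If $e$ is rejected, its term in $\Delta$ is
$$\theta_eu_e\le\theta_e\eta Z_{i-1}c(e)=-\eta Z_{i-1}\xi_e.$$
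If $e$ is accepted, its term is
$$-u_e/\kappa\le-\eta Z_{i-1}c(e)/\kappa\le-\eta Z_{i-1}\xi_e.$$
From $Z_i^2\le(Z_{i-1}+\xi_e)^2$ and $|\xi_e|\le c(e)$, we get $-2Z_{i-1}\xi_e\le Z_{i-1}^2-Z_i^2+c(e)^2$. Summing over $i$ yields
$$\Delta\le\frac\eta2\,(\sigma^2-Z_m^2)=\gamma\Bigl(1-\frac{Z_m^2}{\sigma^2}\Bigr).$$
This proves the first claim.

By (1), we have $|u_e|\le3w_e$, so $\Delta\ge-3W$. Hence $Z_m^2\le\sigma^2(1+3W/\gamma)\le4\sigma^2W/\gamma$. Since $\theta\in\mathcal P$, we also have $Z_m\ge\sum_e\xi_e\ge c(S)/\kappa-\beta$. The second claim follows. ∎

**Lemma 9.** *If $c(R)\le\beta$, then some pass has $\langle h,\mathbf 1_R-\theta\rangle\le\gamma$.*

*Proof.* Let $\theta^t$ and $h^t$ be the vectors of pass $t$. We have $\mathbf 1_R\in\mathcal P$, and $|h^t_e|\le w_e$ by (1). Projection onto $\mathcal P$ does not increase the distance to $\mathbf 1_R$, so
$$\|\theta^{t+1}-\mathbf 1_R\|^2\le\|\theta^t-\mathbf 1_R\|^2-2\zeta\langle h^t,\mathbf 1_R-\theta^t\rangle+\zeta^2W .$$
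Sum over $t$ and use $\|\theta^1-\mathbf 1_R\|^2\le W$. The average of $\langle h^t,\mathbf 1_R-\theta^t\rangle$ is then at most $W/(2\zeta I)+\zeta W/2\le\gamma$. ∎

Each pass makes $O(1)$ queries per element. Lemmas 7–9 thus give the following result, which is immediate when $U$ is empty.

**Theorem 10.** *Under (1), Algorithm 1 makes $O((|U|+1)(W/\gamma)^2)$ queries. Its output $S$ has cost at most $\kappa(\beta+2\sigma\sqrt{W/\gamma})$, and every $R\subseteq U$ with $c(R)\le\beta$ satisfies*
$$g(S)/\rho\ge g(R)+g(\varnothing)/\kappa-2\gamma .$$

## 4 The Algorithm for Small Costs

We now drop assumption (1). Let $g$ be non-negative and submodular on $U$, and let $\beta,M>0$ satisfy
$$c(e)\le\delta\beta\ \text{ for all }e\in U,\qquad g(T)\le M\ \text{ whenever }c(T)\le\beta. \tag{2}$$

Algorithm 2 first builds disjoint greedy lists. It commits to a prefix $D$ of one list and keeps the earlier lists as its ground set $A$, whose total cost is $O(\beta/\varepsilon)$. It then forces in a set $P\subseteq A$ and forces out a set $Q\subseteq A$. These two sets bound the remaining marginals from above and from below, so that Algorithm 1 applies.

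The sets $P$ and $Q$ come from the following subroutine.

**Split**$(\varphi,A)$. Start with $10/\varepsilon^2$ empty bins and scan $A$ once. For each element $e$, let $w_e$ be the maximum of $0$ and the marginals $\varphi(e\mid P)$ over the current bins $P$. If $w_e>0$, add $e$ to a bin that attains $w_e$. Return the bins and the weights.

**Algorithm 2: Disjoint Threshold Greedy + Splitting**

1. For $i=1,\dots,1/\varepsilon+1$:
   - Let $A_i=D_1\cup\dots\cup D_{i-1}$, and let $D_i$ be an empty list.
   - For $r=2/\varepsilon^2,\,2/\varepsilon^2-1,\dots,1$, scan $U\setminus(A_i\cup D_i)$ with the threshold $\tau=r\varepsilon M/\beta$. Append $e$ to $D_i$ if $c(D_i)<\kappa\beta$ and $g(e\mid D_i)\ge\tau c(e)$.
2. For every $i$ and every $j\in\{1,\dots,1/\varepsilon-4\}$, let $D_{i,j}$ be the shortest prefix of $D_i$ of cost at least $\kappa j\varepsilon\beta$, or all of $D_i$ if there is no such prefix. With $D=D_{i,j}$ and $A=A_i$, do the following.
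   - Run Split on the function $S\mapsto g(D\cup S)$ and the set $A$, obtaining weights $w^+$.
   - For each resulting bin $P$, run Split on $S\mapsto g(D\cup(A\setminus S))$ and $A\setminus P$, obtaining weights $w^-$.
   - For each bin $Q$ of the second call, run Algorithm 1 on $S\mapsto g(D\cup P\cup S)$ with ground set $A\setminus(P\cup Q)$, budget $(1-(j+3)\varepsilon)\beta$, and
   $$w_e=w_e^++w_e^-+\frac M{|U|},\qquad W=\frac{121M}{\varepsilon^3},\qquad\gamma=\varepsilon M,\qquad\sigma^2=\frac{3\delta\beta^2}{\varepsilon}.$$
   If it returns $S'$, record $D\cup P\cup S'$.
3. Return the best of $\varnothing$ and the recorded sets of cost at most $\kappa\beta$.

### 4.1 The Analysis

The lists have total cost at most $(1/\varepsilon+1)(2+\delta)\beta\le3\beta/\varepsilon$. By Observation 5,
$$g(T)\le 6M/\varepsilon\qquad\text{for every }T\subseteq\textstyle\bigcup_iD_i. \tag{3}$$

We first show that the gain of a greedy prefix pays for any sufficiently cheap set outside $A_i$.

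**Lemma 11.** *Let $D=D_{i,j}$, and let $T\subseteq U\setminus A_i$ satisfy $c(T)\le j\varepsilon\beta$. Then*
$$\sum_{e\in T\setminus D}g(e\mid D)\le\frac{g(D)-g(\varnothing)}{\kappa}+\varepsilon M .$$

*Proof.* **Case 1: $c(D)<\kappa j\varepsilon\beta$.** Then $D=D_i$, and the test $c(D_i)<\kappa\beta$ never failed. Every $e\in T\setminus D$ failed the density test in the last scan, so $g(e\mid D)\le\varepsilon Mc(e)/\beta$. The claim follows from $c(T)\le\beta$ and $g(D)\ge g(\varnothing)$.

**Case 2: $c(D)\ge\kappa j\varepsilon\beta$.** Let $\tau$ be the threshold at which the last element of $D$ was appended. Every element of $D$ was appended at a threshold of at least $\tau$, so
$$g(D)-g(\varnothing)\ge\tau\kappa j\varepsilon\beta .$$
The value $\tau$ is not the first threshold $2M/(\varepsilon\beta)$. Otherwise the shortest prefix of cost at least $\varepsilon\beta$ would have cost at most $\beta$ and value at least $2M$, contradicting (2).

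During the preceding scan, the list was a proper prefix of $D$, and so it cost less than $\kappa\beta$. Each $e\in T\setminus D$ therefore failed the density test in that scan. By submodularity, $g(e\mid D)\le(\tau+\varepsilon M/\beta)c(e)$. Summing over $T\setminus D$ gives at most $\tau j\varepsilon\beta+\varepsilon M$, as required. ∎

**Lemma 12.** *Every call to Algorithm 1 satisfies (1), and its parameters obey $2\sigma\sqrt{W/\gamma}\le\varepsilon\beta$. Moreover, $g(D\cup P)\ge g(D)$.*

*Proof.* Consider either call Split$(\varphi,\cdot)$. The function $\varphi$ is submodular, and by (3) its values lie in $[0,6M/\varepsilon]$. Each positive weight is the increase in the value of one bin. Hence no bin has value below $\varphi(\varnothing)$, which proves the last claim. For the same reason, the weights of the call add up to at most $(10/\varepsilon^2)(6M/\varepsilon)=60M/\varepsilon^3$. Thus $\sum_ew_e\le W$.

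By submodularity, $\varphi(e\mid T)$ is at most the weight of $e$ whenever $T$ contains a final bin and $e\notin T$. Now let $e\in A\setminus(P\cup Q)$ and $S\subseteq A\setminus(P\cup Q)-e$.

- Taking $T=P\cup S$ in the first call gives $g(e\mid D\cup P\cup S)\le w_e^+$.
- Taking $T=A\setminus(P\cup S)-e\supseteq Q$ in the second call gives $-g(e\mid D\cup P\cup S)\le w_e^-$.

Finally, $\sum_{e\in A}c(e)^2\le\delta\beta\cdot3\beta/\varepsilon=\sigma^2$, and
$$2\sigma\sqrt{W/\gamma}=22\sqrt{3\delta}\,\varepsilon^{-5/2}\beta=\frac{22}{\sqrt{500}}\,\varepsilon\beta<\varepsilon\beta. \qquad ∎$$

**Theorem 13.** *Under (2), Algorithm 2 makes $O((|U|+1)/\varepsilon^{14})$ queries. Its output $S$ has cost at most $\kappa\beta$, and every $R\subseteq U$ with $c(R)\le\beta$ satisfies*
$$g(S)/\rho\ge g(R)+g(\varnothing)/\kappa-15\varepsilon M .$$

*Proof.* Fix $R$. We identify one recorded set that has the required cost and value.

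*Creating slack.* There is a set $\hat R\subseteq R$ with
$$c(\hat R)\le(1-4\varepsilon)\beta\qquad\text{and}\qquad g(\hat R)\ge g(R)-9\varepsilon M. \tag{4}$$
If $c(R)\le(1-4\varepsilon)\beta$, take $\hat R=R$. Otherwise, cut from $R$ disjoint groups of cost between $4\varepsilon\beta$ and $5\varepsilon\beta$ until less than $4\varepsilon\beta$ remains. The number of groups exceeds $(1-8\varepsilon)/(5\varepsilon)>1/(9\varepsilon)$. By Observation 6, one of them can be deleted at a loss of at most $9\varepsilon M$.

*Choosing $D$.* For each $i$, let $j_i$ be the least positive integer with $c(\hat R\setminus A_i)\le j_i\varepsilon\beta$. By (4), $j_i\le1/\varepsilon-4$. The $1/\varepsilon+1$ sets $D_{i,j_i}$ are pairwise disjoint. By Observation 6, one of them satisfies
$$g(D_{i,j_i}\cup\hat R)\ge g(\hat R)-\varepsilon M.$$
Fix this $i$, and write $j=j_i$, $D=D_{i,j}$, $A=A_i$ and $R_1=\hat R\cap A$. The minimality of $j$ gives $c(R_1)\le(1-(j+3)\varepsilon)\beta$. Submodularity and Lemma 11, applied to $T=\hat R\setminus A$, give
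$$g(D\cup\hat R)\le g(D\cup R_1)+\frac{g(D)-g(\varnothing)}{\kappa}+\varepsilon M .$$
Together with (4), this yields
$$g(D\cup R_1)+g(D)/\kappa\ge g(R)+g(\varnothing)/\kappa-11\varepsilon M. \tag{5}$$

*Choosing $P$ and $Q$.* At most $3/\varepsilon^2$ bins $P$ cost more than $\varepsilon\beta$. By (3) and Observation 6, at most $6/\varepsilon^2$ bins satisfy $g(D\cup R_1\cup P)<g(D\cup R_1)-\varepsilon M$. There are $10/\varepsilon^2$ bins, so we can fix a bin $P$ of neither kind.

Similarly, some bin $Q$ of the second call can be deleted from $D\cup R_1\cup P$ at a loss of at most $\varepsilon M$. Let $R_2=R_1\setminus(P\cup Q)$. Since $Q$ is disjoint from $D\cup P$,
$$g(D\cup P\cup R_2)\ge g(D\cup R_1)-2\varepsilon M. \tag{6}$$

*The recorded set.* Let $S'$ be the output of Algorithm 1 for these choices. The set $R_2$ lies in its ground set and fits its budget. By Theorem 10, Lemma 12, (6) and (5),
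$$\begin{aligned}
g(D\cup P\cup S')/\rho&\ge g(D\cup P\cup R_2)+g(D\cup P)/\kappa-2\varepsilon M\\
&\ge g(D\cup R_1)+g(D)/\kappa-4\varepsilon M\\
&\ge g(R)+g(\varnothing)/\kappa-15\varepsilon M .
\end{aligned}$$
The set survives Step 3, because
$$c(D)+c(P)+c(S')\le(\kappa j\varepsilon+\delta)\beta+\varepsilon\beta+\kappa\bigl(1-(j+2)\varepsilon\bigr)\beta\le\kappa\beta .$$

*Queries.* There are $O(\varepsilon^{-2})$ pairs $(i,j)$, and $O(\varepsilon^{-4})$ pairs $(P,Q)$ for each of them. Each call to Algorithm 1 performs $O(\varepsilon^{-8})$ passes. These calls dominate the cost of Step 1 and of Split. ∎

## 5 The Algorithm for General Costs

We return to the instance $(V,f,c,B)$. Compute $\Gamma$ by Lemma 4. If $\Gamma=0$, the empty set is optimal. Otherwise let $M=57\Gamma$. By Observation 5,
$$f(T)\le M\le57f(O)\qquad\text{whenever }c(T)\le2B. \tag{7}$$
Set
$$k=(1/\varepsilon+1)/\delta\qquad\text{and}\qquad\omega=\varepsilon M/k.$$

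Enumerating the $k$ costliest elements of $O$ would take too many queries. Algorithm 3 instead enumerates substitutes for them from short lists. For $G\subseteq V$ and $v\in\{0,\omega,2\omega,\dots,M\}$, let $C(G,v)$ consist of the $k/\varepsilon+1$ cheapest elements $d\notin G$ with $f(d\mid G)\ge v$. If there are fewer such elements, it contains all of them. Ties are broken by a fixed order.

**Algorithm 3: Substitution + Completion**

1. Let $\mathcal G$ be the family of sets reachable from $\varnothing$ by at most $\kappa k$ moves. A move replaces $G$ by $G+d$, for some $v$ and some $d\in C(G,v)$.
2. For every $G\in\mathcal G$ with $c(G)\le\kappa B$, let $\beta=B-c(G)/\kappa$.
   - If $\beta=0$, record $G$.
   - Otherwise run Algorithm 2 on $S\mapsto f(G\cup S)$ with ground set $\{e\notin G:c(e)\le\delta\beta\}$ and parameters $\beta,M$. Record the union of $G$ and the output.
3. Return a recorded set of maximum value.

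### 5.1 The Analysis

We first split the optimum into a few elements and a remainder whose elements are small relative to the residual budget.

**Lemma 14.** *There are disjoint sets $L,R\subseteq O$ such that $|L|\le k$, $f(L\cup R)\ge f(O)-\varepsilon M$, and $c(e)\le\delta(B-c(L))$ for all $e\in R$.*

*Proof.* If $|O|\le k$, take $L=O$ and $R=\varnothing$. Otherwise, divide the $k$ costliest elements of $O$ into $1/\varepsilon+1$ groups of size $1/\delta$. By Observation 6, some group $E$ satisfies $f(O\setminus E)\ge f(O)-\varepsilon M$. Let $L$ be the union of the other groups, and let $R=O\setminus(L\cup E)$. Every $e\in R$ has $c(e)\le\delta c(E)\le\delta(B-c(L))$. ∎

**Lemma 15.** *Some $G\in\mathcal G$ satisfies $c(G)\le\kappa c(L)$ and*
$$f(G\cup R)+f(G)/\kappa\ge f(O)+f(\varnothing)/\kappa-4\varepsilon M .$$

*Proof.* Start with $G=\varnothing$ and $T=L\cup R$, and track the potential
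$$\Psi=f(G\cup T)+f(G)/\kappa .$$
We process the elements $o\in L$ one at a time. For each $o$, make the following move up to $\kappa$ times, stopping as soon as $o\in G$ or $f(o\mid G)\le0$.

Round $f(o\mid G)$ down to a multiple $v$ of $\omega$. Then $0\le v\le M$, since $f(o\mid G)\le f(\{o\})\le M$. There are two possibilities.

- If $o\in C(G,v)$, add $o$ to $G$. This leaves $G\cup T$ unchanged.
- Otherwise, $C(G,v)$ consists of $k/\varepsilon+1$ elements, each of cost at most $c(o)$. Add one of them, $d$, that satisfies $f(G\cup T+d)\ge f(G\cup T)-\omega$.

To see that $d$ exists, charge each added element to the element of $L$ for which it was added. Before any move, each element of $O$ accounts for at most twice its own cost in $G\cup T$. Hence $f(G\cup T)\le M$ by (7). By Observation 6, at most $M/\omega=k/\varepsilon$ choices of $d$ fail.

After the moves for $o$, delete $o$ from $T$. Each move raised $f(G)$ by at least its value of $v$ and lowered $f(G\cup T)$ by at most $\omega$. The deletion costs nothing if $o\in G$, and at most $f(o\mid G)$ otherwise.

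So the deletion causes a loss only if $o\notin G$ and $f(o\mid G)>0$. In that case all $\kappa$ moves were made. By submodularity, each had $v\ge f(o\mid G)-\omega$, where $G$ is the current set. These moves raised $f(G)/\kappa$ by at least $f(o\mid G)-\omega$. In every case, processing $o$ lowers $\Psi$ by at most $(\kappa+1)\omega\le3\omega$.

At the end, $T=R$, $G\in\mathcal G$ and $c(G)\le\kappa c(L)$. The potential has dropped by at most $3k\omega=3\varepsilon M$. Its initial value is at least $f(O)+f(\varnothing)/\kappa-\varepsilon M$ by Lemma 14. ∎

*Proof of Theorems 1 and 2.* In every call to Algorithm 2 we have $c(G)+\beta\le c(G)+\kappa\beta=\kappa B$. Hence (7) implies (2), and every recorded set has cost at most $\kappa B$.

Take $G$ from Lemma 15. Its residual budget satisfies $\beta\ge B-c(L)\ge c(R)$.

Suppose that $\beta>0$. By Lemma 14, the set $R\setminus G$ lies in the ground set passed to Algorithm 2. By Theorem 13, the set $S$ recorded for $G$ satisfies
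$$f(S)/\rho\ge f(G\cup R)+f(G)/\kappa-15\varepsilon M .$$
If $\beta=0$, then $R=\varnothing$ and $S=G$, and the same inequality holds because $1/\rho\ge1+1/\kappa$.

Combining this with Lemma 15, (7) and $\rho\le1/2$, we obtain
$$f(S)\ge\rho\bigl(f(O)+f(\varnothing)/\kappa\bigr)-19\rho\varepsilon M\ge\rho\bigl(f(O)+f(\varnothing)/\kappa\bigr)-600\varepsilon f(O).$$

At most $(k/\varepsilon+1)^2$ moves are available from any set, and they can be found with $O(n)$ queries. Since $k=O(\varepsilon^{-8})$, we have $|\mathcal G|=(1/\varepsilon)^{O(1/\varepsilon^8)}$. Each member of $\mathcal G$ costs a further $O(n/\varepsilon^{14})$ queries.

If all costs are at most $\delta B$, we instead call Algorithm 2 once, with $g=f$ and $\beta=B$. This gives the same bound on $f(S)$ with $O(n/\varepsilon^{14})$ queries.

Finally, to reach a target accuracy $\varepsilon$, run the algorithm with the parameter $1/\lceil600/\varepsilon\rceil$. The choice $\kappa=1$ proves Theorem 1, and $\kappa=2$ proves Theorem 2. ∎

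### 5.2 The Lower Bound

We adapt the hidden-bisection construction of Feige, Mirrokni and Vondrák [12].

*Proof of Theorem 3.* We may assume that $\varepsilon\le1/2$. Let $n$ be even, let all costs be $1$, and let $B=n$. Choose $C\subseteq V$ uniformly among the sets of size $n/2$. For $S\subseteq V$, write $x=2|S\cap C|/n$ and $y=2|S\setminus C|/n$. Define
$$f_C(S)=\phi\Bigl(\frac{x+y}2\Bigr)+\frac34\max\{0,|x-y|-\varepsilon\}^2,\qquad\phi(z)=(1-z)(1+3z).$$

On $[0,1]$ we have $0\le\phi\le4/3$, so $0\le f_C\le3$. The right-hand side is continuously differentiable and piecewise quadratic in $(x,y)$. Every second partial derivative of its first term equals $-3/2$, and those of its second term are at most $3/2$. Its gradient is thus nonincreasing in both variables, and $f_C$ is submodular. Moreover,
$$f_C(C)+f_C(\varnothing)=\frac54+\frac34(1-\varepsilon)^2+1\ge3-2\varepsilon .$$

Consider an algorithm with at most $q$ queries. Fix its random bits and run it on the function $S\mapsto\phi(|S|/n)$. Its queries and its output do not depend on $C$. By Hoeffding's inequality for sampling without replacement, each of these sets has $|x-y|>\varepsilon$ with probability at most $2e^{-\varepsilon^2n/4}$. If none does, the run on $f_C$ is identical, and the output has value at most $4/3$.

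The expected value of the output on $f_C$ is therefore at most $4/3+6(q+1)e^{-\varepsilon^2n/4}$. The guarantee requires it to be at least $(4/9+\varepsilon)(3-2\varepsilon)\ge4/3+\varepsilon$. Hence $q+1\ge\varepsilon e^{\varepsilon^2n/4}/6$. ∎

## 6 Conclusion

We have raised the ratio attainable for non-monotone SMK with linearly many queries from $1/4-\varepsilon$ to $4/9-\varepsilon$, using a deterministic algorithm. With twice the budget, the same algorithm reaches $1/2-\varepsilon$.

Two questions remain open. The first is whether a deterministic or linear-query algorithm can match the ratio $2\sqrt3-3$ of [1]. By Theorem 3, such an algorithm cannot give $f(\varnothing)$ the same weight as $f(O)$, a property that both of our reductions use. The second is whether $\mathrm{poly}(1/\varepsilon)\cdot n$ queries suffice for the ratio $4/9-\varepsilon$ under arbitrary costs.
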